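\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}^2}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\kl}{\mathsf{k}}
\newcommand{\tw}{\mathsf{T}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
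\newcommand{\U}{\mathrm{U}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Mell}{\mathcal{M}_{\mathrm{ell}}}
\newcommand{\dEll}{\widehat{\mathrm{Ell}}{}}
\newcommand{\dTh}{\widehat{\mathrm{Th}}{}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Imt}{\operatorname{Im}\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Orientability in equivariant elliptic cohomology]{An orientability criterion for complex analytic equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which equivariant vector bundles are orientable in Berwick-Evans and Tripathy's de~Rham model for complex analytic equivariant elliptic cohomology. For any compact Lie group $G$, a virtual real bundle on a compact $G$-manifold has an elliptic Thom class if and only if its equivariant first Pontryagin class is pulled back from the orbit space and its Pfaffian line has a parallel trivialization. A Thom class can then be represented by a cocycle of Mathai--Quillen type. We also find the exact condition for orientability in the cohomology sheaves, the setting of Grojnowski's theory. It is strictly weaker, already for a torus of rank two. Neither condition requires a string or a spin structure.
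\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Orientations in complex K-theory are governed by a necessary and sufficient condition: a real vector bundle has a Thom class exactly when it has a $\Spin^c$-structure. In elliptic cohomology the corresponding role is usually assigned to string structures~\cite{AHS}. Over the complex numbers this hypothesis is superfluous, since the theory is ordinary cohomology with coefficients in modular forms and every oriented bundle has a Thom class. Equivariance restores the difficulty. An equivariant elliptic Thom class must extend holomorphically over a compact moduli space of flat bundles, and for most bundles it cannot.

Sufficient conditions have a long history. Rosu~\cite{Rosu} and Ando--Basterra~\cite{AB} recast the rigidity argument of Bott and Taubes~\cite{BT} in Grojnowski's circle-equivariant theory~\cite{Groj}. Ando~\cite{Ando} then constructed a canonical Thom class for circle-equivariant virtual spin bundles whose Borel class $\frac{p_1}{2}$ vanishes, and Ando--Greenlees~\cite{AG} obtained a version for rational spectra. Berwick-Evans and Tripathy~\cite{BET} built a cocycle model for all compact Lie groups, together with twisted Thom forms for representations. They showed that the tautological representation $L$ of $\U(1)$ has no untwisted Thom class \cite[Proposition~7.5]{BET}, while the string orientation of $(L_1-1)(L_2-1)(L_3-1)$ has a unique equivariant refinement, which descends to the moduli stack $\Mell$ \cite[Theorem~7.11]{BET}. More recently, Lin and Yamashita~\cite{LY} established a string orientation of equivariant topological modular forms~\cite{GM} for a class of compact Lie groups and conjectured it for all of them. Bouaziz and Khan~\cite{BK} constructed Euler classes and Gysin maps in an algebraic theory.

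This paper finds the exact hypothesis in the complex analytic theory, for every compact Lie group and every equivariant virtual bundle on a compact manifold. To our knowledge no such criterion was known, even for the circle. The answer depends on whether one works with the complex of sheaves from~\cite{BET} or only with its cohomology sheaves, so it also exhibits information that the cocycle model retains and Grojnowski's theory loses.

\subsection*{Motivation for the conditions}
An elliptic cocycle on a $G$-manifold $M$ is a compatible family of equivariant forms on the fixed sets $M^h$ of commuting pairs $h$ in $G$. For each $h$ there is an evident candidate for the Thom form of a bundle $V$, namely a product of translated sigma functions of the Chern roots. It is defined up to a phase, and the possible phases form a line. When $h$ is deformed, the candidate changes in two ways. The phase undergoes parallel transport, and the form is multiplied by the exponential of a derivative of the equivariant form $\frac12p_1(V)$ along the isotropy Lie algebras. This derivative vanishes on forms pulled back from the orbit space. One is led to ask that the line be trivial and that $p_1(V)$ come from $M/G$. The main work is to show that no other formula can do better.

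\subsection*{Outline and overview of results}
Let $G$ be a compact Lie group, $M$ a compact $G$-manifold, and $V=V^+-V^-$ a virtual real $G$-vector bundle of rank $d$. Let $S$ be a point or a nonempty open subset of the upper half plane $\HH$, and let $\Gamma<\SL$ preserve $S$. The main cases are a single curve, $(S,\Gamma)=(\{\tau\},1)$, and $\Mell$, where $(S,\Gamma)=(\HH,\SL)$.

Elliptic cocycles on the Thom space of $V$ form a complex of sheaves. An orientation can mean a closed global section of degree $d$, a hypercohomology class, or a global section of the cohomology sheaf. We call these a \emph{Thom cocycle}, a \emph{Thom class} and a \emph{Thom section}. In each case the \emph{value}, meaning the component of form degree zero at the origin of the Lie algebra, must vanish nowhere. A Thom cocycle gives a Thom class, and a Thom class gives a Thom section. Thom sections are the orientations of~\cite{Rosu,Ando}.

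Call $V$ \emph{even} if $\rk V-\rk V^h$ is even on $M^h$ for every commuting pair $h$. An even bundle has a \emph{Pfaffian line} at each pair $(h,x)$ with $x\in M^h$. These lines carry an action of $G\times\SL$ and a parallel transport, all independent of the elliptic curve (\S\ref{sec:pf}). Consider the following conditions.
\begin{enumerate}
\item[(P)] The bundle $V$ is even, and for each $\tau\in S$ its Pfaffian line has a parallel trivialization fixed by the finite stabilizer $\Gamma_\tau$.
\item[(O)] The class $p_1(V)\in\rH^4_G(M;\R)$ is pulled back from $\rH^4(M/G;\R)$.
\item[(C)] For every circle $C<G$, with centralizer $G^C$, the restriction of $p_1(V)$ to $\rH^4_{G^C}(M^C;\R)$ is pulled back from $\rH^4_{G^C/C}(M^C;\R)$.
\end{enumerate}

\begin{thm}\label{thm:main}
Over $(S,\Gamma)$ the following hold.
\begin{enumerate}
\item $V$ has a Thom class if and only if it satisfies {\rm(P)} and {\rm(O)}. In that case it has a Thom cocycle, for a suitable presentation $V^+-V^-$ and suitable connections.
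\item $V$ has a Thom section if and only if it satisfies {\rm(P)} and {\rm(C)}.
\item When Thom classes or Thom sections exist, their values are precisely the $\Gamma$-equivariant holomorphic families, indexed by $S$, of parallel trivializations of the Pfaffian line.
\end{enumerate}
\end{thm}

For spin bundles, (P) is the vanishing of certain Chern--Simons invariants of torus bundles over the circle (Theorem~\ref{thm:CS}). In the presence of (O) or (C) it is a torsion condition, which gives the following.

\begin{cor}\label{cor:main}
Some positive multiple of $V$ has a Thom class if and only if {\rm(O)} holds, and some positive multiple has a Thom section if and only if {\rm(C)} holds. If $V$ is equivariantly spin and $\frac{p_1}{2}(V)$ is pulled back from $\rH^4(M/G;\Z)$, then $V$ itself has a Thom class over $\Mell$.
\end{cor}

In \S\ref{sec:twist} we define twistings of the cocycle model, and in \S\ref{sec:pf} we identify the Thom sheaf with a twisted sheaf. In \S\ref{sec:crit} we prove the criterion for an arbitrary twisting, so that it also covers orientations twisted by a level in $\rH^4(BG;\Z)$. The central step is the necessity of (O) in \S\ref{sec:hyper}. In \S\ref{sec:CS} we compare (P) with the string condition. The examples in \S\ref{sec:ex} recover the theorem of~\cite{BET} quoted above, give the sharp hypothesis in Ando's existence theorem, and exhibit a bundle with a Thom section but no Thom class. All results are over $\C$; we make no claim about integral theories.

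The constructions in \S\ref{sec:twist}, \S\ref{sec:pf} and \S\ref{sec:CS} adapt known ideas. Twisting by local systems on fixed sets follows Freed--Hopkins--Teleman~\cite{FHT}. The product formula comes from~\cite{BT,Ando,BET}, and the view that it trivializes the Thom sheaf up to an anomaly line is Ando's. The relation between Pfaffian lines, Chern--Simons lines and string structures is due to Freed~\cite{FreedDet} and Bunke~\cite{Bunke}; see also~\cite{KK,DH} for the case of a torus.

\subsection*{Notation and conventions}
Manifolds may have boundary or corners, and quotients are orbit spaces. Superscripts denote fixed sets and centralizers, and $G_x$ is the stabilizer of $x$. Vector bundles carry invariant metrics and invariant orthogonal connections. We impose no growth condition at the cusp, but see Remark~\ref{rmk:cusp}.

A \emph{Cartan form} is an equivariant polynomial map $Z\mapsto\alpha(Z)$ from $\fg$ to $\Omega^\bullet(M)$, graded so that $Z$ has degree $2$. In elliptic cocycles we follow~\cite{BET}: the variable $Z$ has degree $0$, there is an invertible variable $\beta$ of degree $-2$, and the differential is $Q=d-\beta^{-1}\iota_Z$. A Cartan form of degree $2k$ is identified with the degree zero element $\beta^k\alpha(\beta^{-1}Z)$. When the modular group plays no role we set $\beta=1$. Equivariant Chern roots $z_j$ are normalized so that, at a zero of $Z$, their components of form degree zero are the rotation angles of $Z$ divided by $2\pi$. Thus $p_1=\sum z_j^2$, and the Euler form is $\Eu=\prod\beta^{-1}z_j$.

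\section{Twisted elliptic cocycles}\label{sec:twist}

\subsection{Commuting pairs and quasi-periods}
Let $\cC(G)$ be the space of commuting pairs $h=(h_1,h_2)$ in $G$, and set
$$
\cC(M)=\{(h,x)\mid h\in\cC(G),\ x\in M^h\},\qquad B_G=\cC(G)/G,\qquad Y=\cC(M)/G .
$$
A \emph{deformation} of $h$ is a commuting pair $X=(X_1,X_2)$ in $\fg^h$, and we write $he^X=(h_1e^{X_1},h_2e^{X_2})$. By Lemma~\ref{lem:slice}, small deformations fill out a neighborhood of $h$ in $B_G$, and they satisfy $M^{he^X}=M^h\cap M^X$ and $G^{he^X}=G^h\cap G^X$.

Let $\eta_1,\eta_2$ be the quasi-periods of the Weierstrass zeta function for the periods $1,\tau$. For pairs $a,b$ of real numbers put
$$
a_\tau=a_1-\tau a_2,\qquad a_\eta=\eta_1a_1-\eta_2a_2,\qquad a\wedge b=a_1b_2-a_2b_1 ,
$$
and define $X_\tau,X_\eta\in\fg_\C$ by the same formulas. Legendre's relation $\eta_1\tau-\eta_2=2\pi i$ gives
\begin{equation}\label{eq:Legendre}
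b_\eta a_\tau-a_\eta b_\tau=2\pi i\,a\wedge b,\qquad a_\eta=\eta_1a_\tau+\frac{\pi}{\Imt}\,(\overline{a_\tau}-a_\tau).
\end{equation}
An element $\gamma\in\SL$ acts on pairs as on column vectors, so that $\gamma h=(h_1^{\gamma_{11}}h_2^{\gamma_{12}},h_1^{\gamma_{21}}h_2^{\gamma_{22}})$. Acting simultaneously on $\tau$, it divides $a_\tau$ by $\gamma_{21}\tau+\gamma_{22}$ and multiplies $a_\eta$ by the same factor. We say that these have weights $-1$ and $1$. The variables $Z$ and $\beta$ have weight $-1$.

\subsection{The sheaf of twisted elliptic cocycles}
For a Cartan form $p$ of degree $4$, write its component of form degree zero at $x$ as $\frac12\la Z,Z\ra_x$, with $\la\,,\ra_x$ symmetric bilinear. Put $\la X\wedge X'\ra=\la X_1,X_2'\ra-\la X_2,X_1'\ra$. If $\partial_\xi$ denotes the derivative in $Z$ along $\xi\in\fg_\C$, then
\begin{equation}\label{eq:partial}
[\partial_\xi,Q]=-\beta^{-1}\iota_\xi,\qquad (\partial_\xi p)(Z+\zeta)=(\partial_\xi p)(Z)+\la\xi,\zeta\ra .
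\end{equation}
In particular $\partial_\xi$ commutes with $Q$ on any submanifold where $\xi$ vanishes.

\begin{defn}\label{defn:twist}
A \emph{twisting} $\tw=(P,t,p)$ of $M$ consists of the following data.
\begin{enumerate}
\item A real closed Cartan form $p$ of degree $4$.
\item Flat Hermitian line bundles $P_h\to M^h$ for $h\in\cC(G)$, with an action of $G\times\SL$ by flat isometries covering the action on $\cC(M)$. One-parameter subgroups of $G^h$ are required to act on $P_h$ by parallel transport along their orbits.
\item Isometries $t_X\colon P_{h,x}\to P_{he^X,x}$ for all commuting pairs $X$ in $\fg_x^h$. These are $G\times\SL$-equivariant, flat in $x\in M^h\cap M^X$, and satisfy
\begin{equation}\label{eq:curv}
t_{X'}t_X=e^{\pi i\la X\wedge X'\ra_x}\,t_{X+X'}
\end{equation}
whenever the four entries of $X$ and $X'$ are commuting elements of $\fg^h_x$.
\end{enumerate}
A \emph{parallel trivialization} is a $G$-invariant family of nonzero vectors $\eps(h,x)\in P_{h,x}$ that is flat in $x$ and satisfies $t_X\eps(h,x)=\eps(he^X,x)$.
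\end{defn}

Twistings can be tensored and dualized. If a parallel trivialization exists, then $\la\,,\ra_x$ vanishes on $\fg_x$, by \eqref{eq:curv} with $X=(s\xi,0)$ and $X'=(0,\xi)$.

Let $\Omega^\bullet_{G^h}(M^h;P_h)_\tau$ be the complex of germs at $(\tau,0)$ of $G^h$-equivariant holomorphic maps $S\times\fg^h_\C\to\Omega^\bullet(M^h;P_h)[\beta^{\pm1}]$. For a representative $\alpha$ of such a germ and a small deformation $h'=he^X$, define
\begin{equation}\label{eq:res}
(\res_X\alpha)(Z)=\exp\big((\partial_{X_\eta}p)(Z+\tfrac12X_\tau)\big)\;t_X\,\alpha(Z+X_\tau)\big|_{M^{h'}},\qquad Z\in\fg^{h'}_\C .
\end{equation}

\begin{lem}\label{lem:res}
The maps $\res_X$ commute with $Q$, are equivariant for $G\times\Gamma$, and satisfy $\res_{X'}\res_X=\res_{X+X'}$ for small deformations $X'$ of $h'$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:partial}, since $X$ vanishes on $M^{h'}$. The exponent in \eqref{eq:res} has weight zero, which gives the second. By \eqref{eq:partial} and \eqref{eq:Legendre}, the exponent in $\res_{X'}\res_X$ exceeds the one in $\res_{X+X'}$ by
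$$
\tfrac12\la X_\eta,X'_\tau\ra-\tfrac12\la X'_\eta,X_\tau\ra=-\pi i\la X\wedge X'\ra .
$$
This cancels the factor in \eqref{eq:curv}.
\end{proof}

\begin{defn}\label{defn:sheaf}
A section of $\dEll^\bullet_G(M;\tw)$ over an open subset of $S\times B_G$ is a $G$-invariant family of germs $\alpha_{\tau,h}\in\Omega^\bullet_{G^h}(M^h;P_h)_\tau$, indexed by the points $(\tau,h)$ above that subset, such that $\alpha_{\tau',he^X}$ is the germ of $\res_X\alpha_{\tau,h}$ for all $(\tau',X)$ near $(\tau,0)$.
\end{defn}

By Lemmas~\ref{lem:res} and~\ref{lem:slice}, this is a $\Gamma$-equivariant complex of sheaves with stalks $\Omega^\bullet_{G^h}(M^h;P_h)_\tau$. For the trivial twisting it is the sheaf of \cite[Definition~3.3]{BET}, after taking $\pi_0(G)$-invariants. We regard it as a complex on $(S\times B_G)/\Gamma$ by taking invariant sections. This operation is exact, since $\Gamma$ acts properly discontinuously.

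\subsection{Thom cocycles, classes and sections}
The \emph{value} of a degree zero section $\alpha$ at $(\tau,h,x)$ is the component of form degree zero of $\alpha_{\tau,h}$ at $Z=0$ and $x$. It lies in $P_{h,x}$. Exact sections have value zero, and the value of a closed section is flat in $x$.

\begin{defn}\label{defn:Thom}
A \emph{Thom cocycle} for $\tw$ is a closed global section of degree zero of $\dEll^\bullet_G(M;\tw)$ over $(S\times B_G)/\Gamma$ with nowhere vanishing value. A \emph{Thom section} is a global section of the zeroth cohomology sheaf with nowhere vanishing value. A \emph{Thom class} is a degree zero hypercohomology class whose image in the cohomology sheaf is a Thom section.
\end{defn}

\begin{lem}\label{lem:homotopy}
Let $H$ be a real Cartan form of degree $3$. Then $(P,t,p+QH)$ is a twisting, and it has a Thom class with a given value if and only if $(P,t,p)$ does.
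\end{lem}
\begin{proof}
Adding $QH$ does not change $\la\,,\ra_x$ on $\fg_x$, so \eqref{eq:curv} persists. For the same reason $(P,t,p+Q(sH))$ is a twisting of $M\times[0,1]$, where $s$ is the coordinate on the interval. Restriction to either end is a quasi-isomorphism on stalks, and values are constant in $s$.
\end{proof}

\section{The Pfaffian line and the Thom sheaf}\label{sec:pf}

\subsection{The Thom sheaf of a virtual bundle}
Let $\fo(V^h)$ be the tensor product of the orientation line bundles of $(V^+)^h$ and $(V^-)^h$. For a small deformation $h'=he^X$, let $N^\pm$ be the orthogonal complement of $(V^\pm)^{h'}$ in $(V^\pm)^h$ over $M^{h'}$. The germ $\Eu(N^\pm)(Z+X_\tau)$ is invertible, because $X$ kills no nonzero vector of $N^\pm$ and $\tau$ is not real.

\begin{defn}
The \emph{Thom sheaf} $\dTh^\bullet(V)$ is defined as in Definition~\ref{defn:sheaf}, with stalks $\Omega^{\bullet-\rk V^h}_{G^h}(M^h;\fo(V^h))_\tau$ and with \eqref{eq:res} replaced by
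\begin{equation}\label{eq:resTh}
\alpha\mapsto\Big(\alpha\,\frac{\Eu(N^+)}{\Eu(N^-)}\Big)(Z+X_\tau)\Big|_{M^{h'}} .
\end{equation}
Thom cocycles, classes and sections of $V$ are defined as in Definition~\ref{defn:Thom}, in degree $d$.
\end{defn}

\begin{rmk}
These are the usual notions. Suppose that $V^-=0$. The Mathai--Quillen form~\cite{MQ} is natural and multiplicative, and it restricts to the Euler form. Multiplication by it therefore maps $\dTh^\bullet(V)$ to the sheaf of rapidly decreasing elliptic cocycles on $V$ used in~\cite{BET}. On stalks this map is the equivariant Thom isomorphism, whose standard homotopies~\cite{KV} are linear over functions of $Z$. The extension to virtual bundles follows~\cite{Ando}.

A closed germ with nowhere vanishing value is invertible, so it induces a Thom isomorphism for $V$ and for each of its pullbacks. Conversely, if $A$ is the closed subgroup generated by $h$, then a Thom isomorphism for the pullback to $G/A$ through $x\in M^h$ forces the value at $(h,x)$ to be nonzero.
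\end{rmk}

If $V$ is not even, then for reasons of degree every element of $\dTh^d(V)$ has value zero at some $(h,x)$, and there is no Thom section. We assume for the rest of this section that $V$ is even.

Adding the same bundle to $V^+$ and $V^-$ does not change the Thom sheaf, and adding a trivial line to $V^+$ shifts it. So we may assume that $V^-$ is twice a bundle and that $V^+$ has even rank. Evenness for $(h_1,h_2)$, $(h_1,1)$ and $(1,h_2)$ then shows that each of the four real characters of $\Z^2$ occurs in $V^\pm_x$ with even multiplicity. Hence $V_x^\pm$ is a sum of planes on which $h$ acts by rotations.

\subsection{Klein forms and the Pfaffian line}
Let $\sigma$ be the Weierstrass sigma function of $\Z+\tau\Z$. For $a\in\R^2$ set
$$
\kl_a(z)=e^{-a_\eta(z+a_\tau/2)}\,\sigma(z+a_\tau).
$$
This has weight $-1$, and $\kl_a(0)$ is a Klein form~\cite{KL}. For $n\in\Z^2$ let $\psi(n)=1$ if $n\in2\Z^2$, and $\psi(n)=-1$ otherwise. The identity $\sigma(z+n_\tau)=\psi(n)e^{n_\eta(z+n_\tau/2)}\sigma(z)$ and \eqref{eq:Legendre} give
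\begin{gather}
\kl_{-a}(-z)=-\kl_a(z),\qquad \kl_{a+n}(z)=\psi(n)e^{\pi i\,a\wedge n}\,\kl_a(z),\label{eq:K1}\\
\kl_a(z+b_\tau)=e^{\pi i\,a\wedge b}\,e^{b_\eta(z+b_\tau/2)}\,\kl_{a+b}(z).\label{eq:K2}
\end{gather}

\begin{defn}
Let $U$ be a Euclidean space and $h$ a commuting pair in $\rO(U)$. A \emph{frame} is a decomposition of $U$ into orthogonal oriented planes $U_j$, together with $a_j\in\R^2$ such that $h$ rotates $U_j$ through the pair of angles $2\pi a_j$. When frames exist, the \emph{Pfaffian line} $P(U,h)$ is the complex vector space spanned by symbols $[U_j,a_j]$, one for each frame, subject to these rules.
\begin{enumerate}
\item[(F1)] A symbol is unchanged by reordering the planes, or by applying an element of the identity component of $\rO(U)^h$.
\item[(F2)] Reversing the orientation of one $U_j$ and negating $a_j$ multiplies the symbol by $-1$.
\item[(F3)] Replacing one $a_j$ by $a_j+n$, with $n\in\Z^2$, multiplies the symbol by $\psi(n)e^{\pi i\,a_j\wedge n}$.
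\end{enumerate}
Given a commuting pair $X$ in $\mathfrak{so}(U)^h$, choose a frame whose planes are preserved by $X$, let $2\pi b_j\in\R^2$ be the rotation speeds of $X$ on $U_j$, and set
$$
t_X[U_j,a_j]=e^{\pi i\sum a_j\wedge b_j}\,[U_j,a_j+b_j]\in P(U,he^X).
$$
\end{defn}

A frame determines coordinates $z_j$ on a Cartan subalgebra of $\mathfrak{so}(U)^h$. The planes with $a_j\in\Z^2$ span $U^h$ and give it an orientation $o$. Define
\begin{equation}\label{eq:theta}
\theta[U_j,a_j]=o\otimes\prod_{a_j\in\Z^2}\frac{\kl_{a_j}(z_j)}{z_j}\prod_{a_j\notin\Z^2}\frac{\kl_{a_j}(z_j)}{\beta}.
\end{equation}

\begin{lem}\label{lem:line}
The expression \eqref{eq:theta} extends to an invertible holomorphic germ on $\mathfrak{so}(U)^h_\C$ that is invariant under the identity component of $\rO(U)^h$. This extension respects {\rm(F1)--(F3)}. The space $P(U,h)$ is a Hermitian line in which the symbols are unit vectors. The maps $t_X$ are well defined and satisfy \eqref{eq:curv} for the form $\la Z,Z\ra=\sum z_j^2$.
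\end{lem}
\begin{proof}
By \eqref{eq:K1}, formula \eqref{eq:theta} respects (F2) and (F3). Using these moves, we may assume that the planes in each isotypic summand of $U$ carry a common $a$, with $a=0$ on $U^h$. If $2a\notin\Z^2$, the corresponding factor of $\rO(U)^h$ is a unitary group, and the product of the $\kl_a(z_j)$ is a determinant. If $2a\in\Z^2$, the factor is an orthogonal group. The function that occurs, $\sigma(z)/z$ or $\kl_a(z)$, is then even by \eqref{eq:K1} and nonzero at the origin, so the product is a square root of a determinant. This gives the extension, and its invariance gives (F1).

The same description of $\rO(U)^h$ shows that any two frames are related by the three moves. So $P(U,h)$ has dimension at most one, and it is nonzero because $\theta$ is. The multipliers have modulus one, which gives the metric.

Two frames preserved by $X$ are related by (F2), (F3), reordering, and the identity component of the common centralizer of $h$ and $X$. The formula for $t_X$ is compatible with each of these; for (F3) this is the identity $n\wedge b+(a+b)\wedge n=a\wedge n$. Finally, $t_{X'}t_X=e^{\pi i\sum b_j\wedge b_j'}t_{X+X'}$, which is \eqref{eq:curv}.
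\end{proof}

Define the twisting $\tw(V)$ by
$$
P_{h,x}=P(V_x^+,h)\otimes P(V_x^-,h)^{-1},\qquad p=\tfrac12p_1(V^+)-\tfrac12p_1(V^-),
$$
using the equivariant Chern--Weil forms. Continuous families of frames over $M^h$ with constant $a_j$ are declared flat. The group $G$ acts by transport of structure, and $\gamma\in\SL$ acts by $[U_j,a_j]\mapsto[U_j,\gamma a_j]$. This is consistent because $\psi$ and $\wedge$ are invariant. The lines do not involve the connections and are multiplicative under direct sums. So condition (P) depends only on the class of $V$ in $\mathrm{KO}_G(M)$.

\subsection{The comparison map}
Evaluate the germ of Lemma~\ref{lem:line} on the $G^h$-equivariant curvature of $V^\pm|_{M^h}$, and take the quotient of the two results. We obtain a closed invertible equivariant form $\theta_h$ on $M^h$, of degree $d-\rk V^h$, with values in $\mathrm{Hom}(P_h,\fo(V^h)_\C)$.

\begin{prop}\label{prop:compare}
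Multiplication by the $\theta_h$ is an isomorphism of $\Gamma$-equivariant complexes of sheaves
$$
\dEll^\bullet_G(M;\tw(V))\xrightarrow{\ \sim\ }\dTh^{\bullet+d}(V).
$$
It identifies the Thom cocycles, classes and sections of $\tw(V)$ with those of $V$.
\end{prop}
\begin{proof}
The map is an isomorphism of complexes on each stalk, and it multiplies values by nonzero numbers. It is $\Gamma$-equivariant because every factor in \eqref{eq:theta} has weight zero. It remains to compare \eqref{eq:res} with \eqref{eq:resTh}, and we may treat $V^+$ and $V^-$ separately.

On $M^{h'}$, translating $Z$ by $X_\tau$ adds the parallel endomorphism $X_\tau$ to the equivariant curvature. The comparison is thus an identity of invariant germs, which can be checked on the Cartan subalgebra of a frame preserved by $X$. Multiplication by $\Eu(N)$ replaces the denominator $z_j$ in \eqref{eq:theta} by $\beta$ for each plane of $N$, and the translation replaces $z_j$ by $z_j+b_{j,\tau}$. By \eqref{eq:K2}, the map \eqref{eq:resTh} therefore sends $\theta_h[U_j,a_j]$ to
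$$
\exp\Big(\sum_jb_{j,\eta}\big(z_j+\tfrac12b_{j,\tau}\big)\Big)\,\theta_{h'}\big(t_X[U_j,a_j]\big).
$$
The exponent is $(\partial_{X_\eta}p)(Z+\frac12X_\tau)$, as required.
\end{proof}

We use this isomorphism to regard values of sections of $\dTh^d(V)$ as vectors in the Pfaffian line.

\section{The orientability criterion}\label{sec:crit}

In this section $\tw=(P,t,p)$ is an arbitrary twisting. The three conditions take the following form.
\begin{enumerate}
\item[(P)] For each $\tau\in S$ there is a parallel trivialization fixed by $\Gamma_\tau$.
\item[(O)] The class $[p]$ is pulled back from $\rH^4(M/G;\R)$.
\item[(C)] For every $\xi\in\fg$ generating a circle $C$, the class $[\partial_\xi p]\in\rH^2_{G^\xi}(M^\xi)$ vanishes.
\end{enumerate}
The last condition agrees with the one in the introduction. Indeed, $\partial_\xi$ is a surjective chain map from the Cartan complex of $G^\xi$ on $M^\xi$ to itself, and its kernel is the Cartan complex of $G^\xi/C$.

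\begin{thm}\label{thm:twist}
A twisting has a Thom class if and only if it satisfies {\rm(P)} and {\rm(O)}. It has a Thom section if and only if it satisfies {\rm(P)} and {\rm(C)}. In either case the possible values are precisely the $\Gamma$-equivariant holomorphic families of parallel trivializations.
\end{thm}

The proof occupies the next four subsections.

\subsection{The value of a Thom section}

\begin{prop}\label{prop:value}
The value of a Thom section is a $\Gamma$-equivariant holomorphic family of parallel trivializations. In particular, {\rm(P)} is necessary.
\end{prop}
\begin{proof}
The value is holomorphic in $\tau$, equivariant for $G\times\Gamma$, and flat in $x$. We must show that its specialization $\eps$ at a given $\tau$ is preserved by the maps $t_X$. Fix $(h,x)$ and a torus $T<G^h_x$. The map $X\mapsto X_\tau$ identifies $\ft\times\ft$ with $\ft_\C$. Define a nowhere vanishing function $f$ on $\ft_\C$ by
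$$
\eps(he^X,x)=f(X_\tau)\,e^{\la X_\eta,X_\tau\ra/2}\,t_X\eps(h,x).
$$
Apply \eqref{eq:res} to a local representative of the section at $he^X$. For small $X'\in\ft\times\ft$ we get
$$
\eps(he^{X+X'},x)=g(X'_\tau)\,e^{\la X'_\eta,X'_\tau\ra/2}\,t_{X'}\eps(he^X,x)
$$
with $g$ holomorphic. By \eqref{eq:curv} and \eqref{eq:Legendre},
$$
f(X_\tau+X'_\tau)=f(X_\tau)\,g(X'_\tau)\,e^{-\la X_\eta,X'_\tau\ra}.
$$
Hence $f$ is entire.

The function $\log|\eps(he^X,x)|$ is continuous and periodic in $X$, so it is bounded. By \eqref{eq:Legendre}, as a function of $Z=X_\tau$ it is the sum of a pluriharmonic function and $\frac{\pi}{2\Imt}\la\bar Z,Z\ra_x$. Its mean over the circle $\{re^{is}\xi\}$, for $\xi\in\ft$, is therefore a constant plus $\frac{\pi r^2}{2\Imt}\la\xi,\xi\ra_x$. It follows that $\la\,,\ra_x$ vanishes on $\ft$. Then $f$ is bounded, so $f=1$. Every commuting pair in $\fg^h_x$ lies in some such $\ft$.
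\end{proof}

\subsection{Constructing Thom classes and Thom sections}\label{sec:construct}

\begin{lem}\label{lem:family}
If {\rm(P)} holds, there is a $\Gamma$-equivariant holomorphic family $\eps(\tau)$ of parallel trivializations.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:slice}, every point near $(h,x)$ is conjugate to a point $(he^X,x')$ that is joined to $(h,x)$ by a short deformation and a short path in $M^h$. So the compact space $Y$ has finitely many components, and parallel trivializations form a torsor under the locally constant functions $Y\to\C^\times$. They are thus the nowhere vanishing sections of a $\Gamma$-equivariant line bundle $F$ on the finite set $\pi_0(Y)$.

Pull $F$ back to $S\times\pi_0(Y)$. By (P) the stabilizers act trivially on the fibers, so $F$ descends to a holomorphic line bundle on $(S\times\pi_0(Y))/\Gamma$. This quotient is a finite set or a Riemann surface. In the second case it has no compact component, because the $j$-invariant is nonconstant on each. Every holomorphic line bundle on it is therefore trivial.
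\end{proof}

Fix any such family $\eps$, and regard $\eps(\tau)|_{M^h}$ as a closed germ independent of $Z$. Since $\la\,,\ra_x$ vanishes on $\fg_x$, formula \eqref{eq:res} becomes
\begin{equation}\label{eq:reseps}
\res_X\eps=\exp(\partial_{X_\eta}p)\,\eps .
\end{equation}
In particular $\eps$ is itself a Thom cocycle provided that
\begin{equation}\label{eq:strict}
\partial_\xi p|_{M^\xi}=0\quad\text{for all }\xi\in\fg .
\end{equation}

\begin{proof}[Sufficiency in Theorem~\ref{thm:twist}]
Assume (O). Choose a real \v{C}ech cocycle $c$ on $M/G$ that pulls back to $[p]$, and a subordinate partition of unity by smooth invariant functions $\rho_i$. Up to sign, the pullback is represented by
$$
\mu=\sum c_{i_0\dots i_4}\,\rho_{i_0}\,d\rho_{i_1}\cdots d\rho_{i_4}.
$$
This form is independent of $Z$, so it satisfies \eqref{eq:strict}. By Lemma~\ref{lem:homotopy}, $\tw$ has a Thom class with value $\eps$.

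Assume instead (C), and let $h'=he^X$ be a small deformation. The torus generated by $X_1$ and $X_2$ is centralized by $G^{h'}$ and acts trivially on $M^{h'}$. Its Lie algebra is spanned by generators of circles. Hence $\partial_{X_\eta}p=Qa$ on $M^{h'}$, for a $G^{h'}$-equivariant form $a$ that is holomorphic in $\tau$. Then $\exp(Qa)-1$ is exact. By \eqref{eq:reseps}, the cohomology classes of the germs $\eps$ glue to a Thom section with value $\eps$.
\end{proof}

\begin{rmk}\label{rmk:cusp}
Over $\Mell$ one may ask, in the spirit of~\cite{BET}, that the value be meromorphic at the cusps. By the last assertion of Theorem~\ref{thm:twist}, only Lemma~\ref{lem:family} is affected. The stabilizer in $\SL$ of each component of $Y$ acts on the fiber of $F$ by a character, and the requirement becomes that each of these characters be the multiplier of a modular unit. Under the hypotheses of Corollary~\ref{cor:main} we will find $\eps$ independent of $\tau$, so the requirement is met.
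\end{rmk}

\subsection{The obstruction in the cohomology sheaves}
In this subsection and the next we restrict a given Thom section or Thom class $u$ to a single $\tau$ and set $\beta=1$. We trivialize $P$ by the value of $u$, using Proposition~\ref{prop:value}. Then $u$ has value $1$, the form $\la\,,\ra_x$ vanishes on $\fg_x$, and
\begin{equation}\label{eq:res2}
(\res_X\alpha)(Z)=\exp\big((\partial_{X_\eta}p)(Z)\big)\,\alpha(Z+X_\tau).
\end{equation}

\begin{proof}[Necessity of {\rm(C)}]
Scale $\xi$ so that $e^\xi=1$. For $a\in\R^2/\Z^2$, restrict the germ of $u$ at $h=e^{a\xi}$ to a $G^\xi$-equivariant germ $u_a$ on $M^\xi$. The Taylor expansion in $Z$ of a closed germ is a series of closed Cartan forms, and these are exact if the germ is. So the part of degree $2$ defines a class $\Phi(a)\in\rH^2_{G^\xi}(M^\xi;\C)$.

For small $b$, formula \eqref{eq:res2} shows that $u_{a+b}$ is represented by $\exp(b_\eta\partial_\xi p)\,u_a(Z+b_\tau\xi)$. The degree zero part of the second factor is $1$, and its degree two part is holomorphic in $b_\tau$. Hence $\Phi(a+b)-b_\eta[\partial_\xi p]$ is holomorphic in $b_\tau$. By \eqref{eq:Legendre}, $\Phi$ is a smooth function on the elliptic curve with coordinate $z=a_\tau$, and
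$$
\bar\partial\Phi=\frac{\pi}{\Imt}\,[\partial_\xi p]\,d\bar z .
$$
Integrating against $dz$ gives $[\partial_\xi p]=0$.
\end{proof}

\subsection{The obstruction in hypercohomology}\label{sec:hyper}
Condition (O) cannot be tested on one fixed set at a time, as Example~\ref{ex:rank2} will show. We localize instead on the space $Y$, with its projection $\pi\colon Y\to M/G$.

Repeat Definition~\ref{defn:sheaf} with germs along the orbit $G^hx\subset M^h$ in place of forms on all of $M^h$. This gives two $2$-periodic complexes of sheaves on $Y$: an algebra $\cA$ for the trivial twisting, and an $\cA$-module $\cL$ for $\tw$. Their stalks are the complexes of such germs. The inverse image of $\dEll_G^\bullet(M;\tw)$ on $Y$ maps to $\cL$.

Cover $B_G$ by the neighborhoods of finitely many pairs $h^{(i)}$ given by Lemma~\ref{lem:slice}. On the $i$th neighborhood define
$$
\xi_i(gh^{(i)}e^Xg^{-1})=\Ad_gX_\eta\in\fg_\C .
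$$
The element $\xi_i(h)$ is well defined, is fixed by $G^h$, and vanishes on $M^h$. For small deformations $X'$ of $h$ it satisfies
\begin{equation}\label{eq:xi}
\xi_i(he^{X'})=\xi_i(h)+X'_\eta .
\end{equation}
By \eqref{eq:res2}, $s_i=\exp(\partial_{\xi_i}p)$ is a closed local section of $\cL$ with value $1$. The differences $\xi_{ij}=\xi_j-\xi_i$ are unchanged by small deformations. Hence $\partial_{ij}:=\partial_{\xi_{ij}}$ takes Cartan forms of degree at most $3$, on invariant open subsets of $M$, to sections of $\cA$ that are independent of $Z$. By \eqref{eq:partial} it commutes with $Q$.

\begin{lem}\label{lem:O}
The odd cohomology sheaves of $\cA$ and $\cL$ vanish. Taking values identifies all their even cohomology sheaves with a single sheaf $\cO$ of functions on $Y$. Its stalk at $(h,x)$ is the ring of $G^h_x$-invariant holomorphic germs on $(\fg^h_x)_\C$.
\end{lem}
\begin{proof}
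Multiplication by $s_i$ is a local isomorphism $\cA\to\cL$ that preserves values, so it suffices to treat $\cA$. Lemma~\ref{lem:Poincare} computes the stalks. The germ on $\fg^h_x$ attached to a class is recovered from its values at the points $(he^{(Z,0)},x)$, so the value map is injective.
\end{proof}

Complex Cartan forms on invariant open sets form a complex of fine sheaves on $M/G$. Its cohomology sheaves have stalks $\rH^q(BG_x;\C)$, and so vanish for odd $q$. Let $\cZ$ be the second cohomology sheaf. Its stalk consists of the $G_x$-invariant linear forms on $(\fg_x)_\C$. The maps $\partial_{ij}\colon\pi^{-1}\cZ\to\cO$ form a \v{C}ech $1$-cocycle.

\begin{lem}\label{lem:inj}
Cup product with $(\partial_{ij})$ is an injection $\rH^2(M/G;\cZ)\to\rH^3(Y;\cO)$.
\end{lem}
\begin{proof}
Let $Y_0\subset Y$ consist of the points $(h,x)$ for which $h$ lies in a torus of $G_x$. It is closed, since the stabilizers of points near $x$ are conjugate into $G_x$ by elements near the identity. We prove injectivity after restricting to $Y_0$, and write $\pi$ also for the proper map $Y_0\to M/G$.

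Let $T$ be a maximal torus of $G_x$ and $W=N_{G_x}(T)/T$. Let $E_T$ be $T\times T$ with the complex coordinate $Z=X_\tau$. The fiber of $\pi$ over $x$ is $E_T/W$. By Lemma~\ref{lem:O} and the last part of Lemma~\ref{lem:Poincare}, the restriction of $\cO$ to this fiber is its sheaf of holomorphic functions. Proper base change gives
$$
(R^q\pi_*\cO)_x=\rH^q(E_T;\cO_{E_T})^W=\big(\Lambda^q\,\overline{\ft}{}_\C^{\,*}\big)^W .
$$

The cocycle $(\partial_{ij})$ defines a morphism $\pi^{-1}\cZ\to\cO[1]$ in the derived category. Its adjoint $\nu\colon\cZ[-1]\to R\pi_*\cO$ induces the cup product, up to sign. On the stalk at $x$, it sends a linear form $\chi$ to the class of the cocycle $\chi(\xi_j)-\chi(\xi_i)$ on $E_T$. By \eqref{eq:xi} and \eqref{eq:Legendre}, the functions $\chi(\xi_i)$ are smooth and
$$
\bar\partial\chi(\xi_i)=\frac{\pi}{\Imt}\,\chi(d\bar Z).
$$
Since $\cZ_x=(\ft_\C^*)^W$, the Dolbeault isomorphism shows that $\nu$ is an isomorphism on first cohomology sheaves.

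The element $-1\in\SL$ fixes $\tau$. It acts on $(Y_0,\cO)$ over $M/G$ by $h\mapsto h^{-1}$, and on $R^q\pi_*\cO$ by $(-1)^q$. So the anti-invariant summand $R^-$ of $R\pi_*\cO$ has cohomology sheaves only in odd degrees. The cone of the composite $\cZ[-1]\to R\pi_*\cO\to R^-$ is then concentrated in degrees at least $3$, and its second hypercohomology vanishes. Hence the composite is injective on third hypercohomology, and so is $\nu$.
\end{proof}

\begin{proof}[Necessity of {\rm(O)}]
We first isolate the part of $[p]$ that obstructs (O). Since $\la\,,\ra_x$ vanishes on $\fg_x$, the form $p$ is exact near every orbit. Choose an invariant open cover $\{M_i\}$ of $M$ with $p=QH_i$ on $M_i$. The third cohomology sheaf on $M/G$ vanishes, so after refining we may write $H_j-H_i=Q\omega_{ij}$. The closed Cartan forms
$$
\kappa_{ijk}=\omega_{jk}-\omega_{ik}+\omega_{ij}
$$
define a class $[\kappa]\in\rH^2(M/G;\cZ)$. Consider the spectral sequence on $M/G$ converging to $\rH^\bullet_G(M;\C)$. In total degree $4$ only the positions $(0,4)$, $(2,2)$ and $(4,0)$ are nonzero. The component of $[p]$ in the first position vanishes, and the second is represented by $\pm[\kappa]$. If $[\kappa]=0$, then $[p]$ lies in the image of the edge map from $\rH^4(M/G;\C)$, and taking real parts gives (O).

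Now consider the hypercohomology spectral sequence of $\cL$ on $Y$. By Lemma~\ref{lem:O}, its even rows are $\rH^\bullet(Y;\cO)$ and its odd rows vanish, so $E_2=E_3$. The Thom class $u$ maps to the section $1\in\rH^0(Y;\cO)$. Therefore $d_3(1)=0$ in $\rH^3(Y;\cO)$. By Lemma~\ref{lem:inj}, it suffices to show that $d_3(1)$ is, up to sign, the cup product of $(\partial_{ij})$ with $[\kappa]$.

Pass to a common refinement on $Y$ of the two covers, with \v{C}ech differential $\delta$. The section $1$ is represented locally by the $s_i$. To compute $d_3(1)$ we solve $\delta s=QA$ and $\delta A=QB$, and take the value of $\delta B$. Set
$$
a_{ij}=\partial_{ij}H_j,\qquad b_{ijk}=-\partial_{ij}\omega_{jk},\qquad\phi_{ij}=Qa_{ij}=\partial_{ij}p .
$$
Then $s_j=e^{\phi_{ij}}s_i$. The relation $\partial_{ik}=\partial_{ij}+\partial_{jk}$ gives
\begin{equation}\label{eq:additive}
\delta\phi=0,\qquad\delta a=Qb,\qquad(\delta b)_{ijkl}=\partial_{ij}\kappa_{jkl}.
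\end{equation}
Introduce the entire functions
$$
\mathsf e(y)=\frac{e^y-1}{y},\qquad\mathsf f(y,y')=\frac{\mathsf e(y+y')-\mathsf e(y)}{y'}=\frac{e^y\,\mathsf e(y')-\mathsf e(y+y')}{y}.
$$
The cochain $A_{ij}=a_{ij}\,\mathsf e(\phi_{ij})\,s_i$ satisfies $QA_{ij}=s_j-s_i$. Substituting $a_{ik}=a_{ij}+a_{jk}-Qb_{ijk}$, we find
$$
(\delta A)_{ijk}=\Big((Qb_{ijk})\,\mathsf e(\phi_{ik})+(\phi_{ij}a_{jk}-a_{ij}\phi_{jk})\,\mathsf f(\phi_{ij},\phi_{jk})\Big)s_i .
$$
This equals $QB_{ijk}$ for
$$
B_{ijk}=\Big(b_{ijk}\,\mathsf e(\phi_{ik})+a_{ij}a_{jk}\,\mathsf f(\phi_{ij},\phi_{jk})\Big)s_i .
$$
The sections $\phi_{ik}$ and $a_{ij}a_{jk}$ have value $0$, and $s_i$ has value $1$. So $B$ and $b$ have the same values. By \eqref{eq:additive}, the value of $(\delta B)_{ijkl}$ is that of $\partial_{ij}\kappa_{jkl}$, which is the required cup product. This completes the proof of Theorem~\ref{thm:twist}.
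\end{proof}

\subsection{Cocycle representatives}
It remains to pass from a Thom class to a Thom cocycle. We absorb an exact form into the connection on a trivial virtual bundle, a device familiar from differential K-theory~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V$ is not even, then (P) fails and there is no Thom section. Otherwise Proposition~\ref{prop:compare} and Theorem~\ref{thm:twist} prove everything except the statement about cocycles.

Assume (P) and (O). As in \S\ref{sec:construct}, write $p=\mu+Q(H_3+H_1(Z))$. Here $\mu$ and the $3$-form $H_3$ are independent of $Z$, and $H_1$ is a $1$-form linear in $Z$. Let $R$ be a faithful unitary representation of $G$, with definite trace form $\la\,,\ra_R$ on $\fg$. An invariant $1$-form $A\in\Omega^1(M;\fg)^G$ gives invariant connections $\nabla^s=d+sA$ on $M\times R$. Up to signs, their equivariant curvatures are $Z+sQA+s^2A^2$. In the transgression integral over $-1\le s\le1$ the term linear in $s$ drops out. Therefore
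$$
\tfrac12p_1(\nabla^1)-\tfrac12p_1(\nabla^{-1})=Q\big(\pm2\la A,Z\ra_R+H_3'\big)
$$
for a $3$-form $H'_3$ independent of $Z$.

Choose $A$ so that $\pm2\la A,Z\ra_R=-H_1(Z)$. Add $(M\times R,\nabla^1)$ to $V^+$ and $(M\times R,\nabla^{-1})$ to $V^-$. The Pfaffian line is unchanged, and now $p=\mu+Q(H_3+H_3')$. Thus $\partial_\xi p=-\iota_\xi(H_3+H'_3)$, which vanishes on $M^\xi$. By \eqref{eq:strict} and Proposition~\ref{prop:compare}, the forms $\theta_h(\eps)$ given by \eqref{eq:theta} constitute a Thom cocycle.
\end{proof}

\section{Comparing with the string condition}\label{sec:CS}

Call $V$ \emph{spin} if its Borel equivariant classes $w_1$ and $w_2$ vanish. After adding $3V^-$ and trivial summands to both sides, and shifting if $d$ is odd, we may then assume that $V^\pm$ are equivariant spin bundles of even rank at least $6$. Here we use that an equivariant double cover of a frame bundle is the same thing as a double cover of its Borel construction.

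\subsection{A review of Chern--Simons lines}
Let $K$ be a compact Lie group and $\ell\in\rH^4(BK;\Z)$. Classical Chern--Simons theory~\cite{FreedCS} assigns a Hermitian line to each $K$-bundle with connection on a closed oriented surface, naturally for isomorphisms covering orientation-preserving diffeomorphisms. In a smooth family these lines form a bundle with unitary connection. Up to a universal sign, its curvature is $2\pi i$ times the fiber integral of the Chern--Weil form of $\ell$. Its holonomy is the exponentiated Chern--Simons invariant of the mapping torus.

This gives a twisting $\tw(\ell)$ of the point, and hence of any $K$-manifold. The form $p$ is the quadratic form of $\ell$. The line at $h$ is that of the flat bundle on $\R^2/\Z^2$ with holonomy $h$. The map $t_X$ is parallel transport along the affine path of flat connections with holonomy $he^{sX}$. The curvature integrates to $\pm\pi i\la X\wedge X'\ra$ over the triangle with vertices $0,X,X+X'$, and we orient the torus so that \eqref{eq:curv} holds. An element $g\in K^h$ acts by the invariant of the flat bundle on the $3$-torus with holonomy $(h_1,h_2,g)$. This is constant along one-parameter subgroups, as Definition~\ref{defn:twist} requires.

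A \emph{loop with monodromy $\gamma$} consists of an element $g\in G$ and a path from a point $(h,x)\in\cC(M)$ to $(g,\gamma)\cdot(h,x)$. The path must be a finite concatenation of smooth paths in fixed sets and segments $s\mapsto(h'e^{sX},x')$. A twisting assigns a holonomy in $\U(1)$ to each loop. It has a parallel trivialization fixed by a subgroup of $\SL$ exactly when all loops with monodromy in that subgroup have trivial holonomy.

A loop also determines a torus bundle $N\to S^1$ with monodromy $\gamma$, a $G$-bundle on $N$ with a connection that is flat on the fibers, and a section of the associated $M$-bundle that is parallel along the fibers. A spin bundle $V$ then induces spin bundles with connection on $N$. So for $\ell\in\rH^4(BG;\Z)$, the class $c=\frac{p_1}{2}(V)-\ell\in\rH^4_G(M;\Z)$ has a Chern--Simons invariant $\mathrm{CS}_c(N)\in\R/\Z$.

\begin{thm}\label{thm:CS}
Let $V$ be spin and $\tw=\tw(V)\otimes\tw(\ell)^{-1}$.
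\begin{enumerate}
\item The holonomy of a loop is $\exp(\pm2\pi i\,\mathrm{CS}_c(N))$. Thus {\rm(P)} holds if and only if $\mathrm{CS}_c(N)=0$ for all loops with monodromy in some $\Gamma_\tau$.
\item If $c$ is pulled back from $\rH^4(M/G;\Z)$, then $\tw$ has an $\SL$-invariant parallel trivialization.
\item If $c$ restricts to a torsion class on every orbit, then some positive tensor power of $\tw$ has one.
\end{enumerate}
\end{thm}

\subsection{The comparison map}

\begin{lem}\label{lem:PL}
Let $K=\Spin(2m)$ with $m\ge3$. The twistings $\tw(\R^{2m})$ and $\tw(\frac{p_1}2)$ of the point are isomorphic.
\end{lem}
\begin{proof}
Their quotient has $p=0$, so its transports satisfy $t_{X'}t_X=t_{X+X'}$. We must give it an $\SL$-invariant parallel trivialization. Let $r$ be a unit vector in its line at $h=1$. This vector is fixed by the connected group $K$. It is also fixed by $\SL$, since a frame with all $a_j=0$ is fixed and a product connection has trivial Chern--Simons invariant.

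As $K$ is simply connected, every commuting pair lies in a maximal torus~\cite{Borel}. So $h=e^A$ for a commuting pair $A$ in $\fk^h$. We claim that $r_h=t_Ar$ is independent of $A$. The identity component of $K^h$ acts trivially on the line at $h$, so conjugating $A$ by it does not change $t_Ar$. We may therefore assume that two choices of $A$ lie in the same maximal torus of $K^h$. They then differ by an element $n\in\Lambda\times\Lambda$, where $\Lambda$ is the kernel of the exponential map of that torus. The map $n\mapsto t_n$ is an $\SL$-invariant character of $\Lambda\times\Lambda$. Invariance under the two elementary matrices forces it to be trivial, which proves the claim.

The vectors $r_h$ are equivariant by construction. Given a deformation $X$ of $h$, we can choose $A$ in a maximal torus of $K^h$ whose Lie algebra contains $X$. Then $t_Xr_h=t_{A+X}r=r_{he^X}$.
\end{proof}

\begin{rmk}
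It matters that the line $P_h$ is inserted before taking $G^h$-invariants, even for spin groups. In $\Spin(8)$, the element $e_1e_3e_5e_7$ centralizes $h=(e_5e_6e_7e_8,\,e_3e_4e_7e_8)$ and reverses the orientation of the fixed plane. It therefore acts on $P_h$ by $-1$, and the level one line does not descend to $B_G$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Apply Lemma~\ref{lem:PL} to the fibers of the spin frame bundles of $V^\pm$. By $K$-equivariance, this identifies the Pfaffian line with the Chern--Simons line of the induced flat spin bundles, compatibly with the group actions and the transports. It also respects the flat structures, since on both sides these are induced by parallel transport in $V^\pm|_{M^h}$. This proves (1).

Next we show that $\mathrm{CS}_c(N)=0$ if $c$ vanishes on an invariant open set $M'\subset M$ containing the path. By~\cite{NR}, the connection on $N$ is pulled back from a connection on a principal bundle $E\to E/G$, with $E$ compact and highly connected. The section then gives a map $N\to E\times_GM'$, and $\mathrm{CS}_c(N)$ is the value on this map of a differential character~\cite{CS} with class $c=0$. Such a character is integration of a $3$-form whose differential is the Chern--Weil form of $p$. The Chern--Weil map from Cartan forms on $M'$ to forms on $E\times_GM'$ is an isomorphism on cohomology in degrees at most $4$. Up to an exact form, the $3$-form is therefore the Chern--Weil image of a Cartan form $H_3+H_1(Z)$. On $N$, both the curvature and the covariant derivative of the section are multiples of $ds$, where $s$ is the coordinate on the base circle. Each term of the pulled back form contains at least two such factors, so it vanishes.

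The image $D\subset M/G$ of a loop is a Lipschitz image of an interval, so it has covering dimension at most $1$. By continuity of \v{C}ech cohomology, the previous paragraph applies whenever $c$ vanishes on the preimage of $D$. In case (2) this holds because $\rH^4(D;\Z)=0$.

In case (3) we use that $M$ has finitely many orbit types. Choose $k_1>0$ so that $k_1c$ vanishes on every orbit, and $k_2>0$ annihilating all the finite groups $\rH^3(BG_x;\Z)$. The Leray spectral sequence over $D$ has only two columns, so $k_1k_2c$ vanishes on the preimage of $D$. Hence every holonomy of $\tw^{\otimes k_1k_2}$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Conditions (O) and (C) are unchanged on passing to a multiple, so they are necessary by Theorem~\ref{thm:main}. Each implies that $\la\xi,\xi\ra_x=0$ whenever $\xi$ generates a circle in $G_x$, and hence that $p_1(V)$ is torsion on every orbit. The bundle $4V$ is spin and even, so Theorem~\ref{thm:CS}(3) gives (P) for a further multiple. The last assertion follows from Theorem~\ref{thm:CS}(2).
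\end{proof}

\section{Some examples}\label{sec:ex}

\begin{ex}[Representations and the theorem of the cube]
Let $G$ be connected and $M$ a point. Conditions (O) and (C) both say that the quadratic form $p_1(V)$ vanishes. In that case the weights $m_j$ of any circle satisfy $\sum\pm m_j^2=0$, so $\sum m_j$ is even and $V$ is spin. Moreover $\rH^4(BG;\Z)$ is torsion-free, since $BG$ is simply connected and $\pi_3(BG)=0$ surjects onto $\rH_3(BG)$. So a virtual representation of a connected group is orientable if and only if it is string.

Over a point $Q=0$, and a section is determined by its value. By Theorem~\ref{thm:main}(3), the orientation at $h=1$ has a unique refinement to a Thom section if and only if $B_G$ is connected. For $G=\U(1)^3$ and $V=(L_1-1)(L_2-1)(L_3-1)$ we have $p_1(V)=0$, and \eqref{eq:theta} is the quotient of sigma functions from the theorem of the cube. This recovers \cite[Theorem~7.11]{BET}. For $V=L$ we have $p_1(V)\ne0$, which recovers \cite[Proposition~7.5]{BET}.
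\end{ex}

\begin{ex}[Circle actions]
Let $G=\U(1)$, let $V$ be spin, and fix a single curve. On a component of $M^G$, let $m_j$ be the weights and $x_j$ the nonequivariant Chern roots of $V$. We claim that $V$ has a Thom class if and only if it has a Thom section, and that this happens if and only if
\begin{equation}\label{eq:circle}
\textstyle\sum\pm m_j^2=0\quad\text{and}\quad\sum\pm m_jx_j=0\in\rH^2(M^G;\R)
\end{equation}
on every component, with signs according to $V^\pm$. This is the exact hypothesis for the existence statement of~\cite{Ando}, where $\frac{p_1}2(V)\in\rH^4_G(M;\Z)$ is assumed to vanish.

Condition \eqref{eq:circle} is (C). It implies (O) because $\rH^\bullet_G(M,M^G;\R)=\rH^\bullet(M/G,M^G;\R)$. To see that it implies (P), let $o$ be the vector at $h=1$ given by the orientations of $V^\pm$. For $x\in M^G$ put $\eps(e^X,x)=t_Xo$. This is well defined and parallel, because $\la\,,\ra_x=0$ and $t_no=\psi(n)^{\sum m_j}o=o$ for $n\in\Z^2$.

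It remains to treat pairs $h$ of finite order. Write $h=(g^{k_1},g^{k_2})$ with $k\in\Z^2$ primitive, so that $M^h=M^g$. For $x\in M^g$, choose logarithms $A$ of the action of $g$ in $\Spin(V^\pm_x)$, and put $\eps(h,x)=t_{(k_1A,k_2A)}o$. After conjugation by the identity component of the centralizer, two logarithms differ by an integer vector $(n_j)$ with even sum. This changes $\eps$ by $\prod\psi(n_jk)=1$. So $\eps$ is well defined, flat and invariant, and it agrees with the first formula on $M^G$.
\end{ex}

\begin{ex}[A Thom section without a Thom class]\label{ex:rank2}
Let $T=\U(1)^2$, with characters $\chi_1$, $\chi_2$ and $\chi_3=\chi_1\chi_2$, and let $T_i=\ker\chi_i$. Consider the unit sphere in $\C\oplus\chi_1\oplus\chi_2\oplus\chi_3$, with $w$ the coordinate on the trivial summand. The action is free outside the union $\Sigma$ of the three $3$-spheres $\Sigma_i$ fixed by the $T_i$. These meet along the fixed circle $\Sigma^T$, and $w$ identifies each $\Sigma_i/T$ with a disc.

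Let $M$ be a small compact invariant neighborhood of $\Sigma$ with smooth boundary. The locus $w=0$ in $M$ then falls into three separated pieces, one meeting each $\Sigma_i$. Let $\rho$ be a bump function with small support and $\rho(0)=1$. Define an invariant map $f\colon M\to\mathbb{CP}^1$ to be $[w:\rho(|w|^2)]$ near the first piece and $[1:0]$ elsewhere. With $H$ the Hopf bundle and $\omega$ its Chern form, put
$$
V=(f^*H-1)\otimes(\chi_2-1),\qquad\text{so that}\qquad p=f^*\omega\cdot\chi_2 .
$$

The Pfaffian line of a complex line depends only on the character by which $h$ acts. So that of $V$ is canonically trivial, and (P) holds over $\Mell$. The fixed set of any circle is $\Sigma^T$ or some $\Sigma_i$. The class $f^*\omega$ vanishes on $\Sigma^T$. It also vanishes in $\rH^2_T(\Sigma_i)$, since $\Sigma_i$ is $2$-connected and has a fixed point. So (C) holds.

However, in the exact sequence
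$$
\rH^3_T(\Sigma^T)=\ft^*\longrightarrow\rH^4_T(\Sigma,\Sigma^T)=\ft_1^*\oplus\ft_2^*\oplus\ft_3^*\longrightarrow\rH^4_T(\Sigma),
$$
the first map is restriction, and $[p]$ is the image of $(\pm\chi_2|_{\ft_1},0,0)$. A linear form vanishing on $\ft_2$ and $\ft_3$ is zero, so $[p]\ne0$ on $\Sigma$. As $\Sigma/T$ has dimension $2$, condition (O) fails. Thus $V$ is orientable in Grojnowski's theory, but no positive multiple of $V$ has a Thom class over any elliptic curve.
\end{ex}

\begin{ex}[Holonomy]
Let $G=\U(1)\times\Z/n$ and $V=(L-1)(\chi-1)$, with $\chi$ a faithful character of $\Z/n$. Then (O) holds, and every $V^h$ is complex. If $\chi(h)=e^{2\pi ia}$, the holonomy around a period $m\in\Z^2$ of the circle factor is $e^{2\pi i\,a\wedge m}$, by (F3). So $kV$ has a Thom class only if $n$ divides $k$. The converse holds because $nV$ is string.
\end{ex}

\begin{ex}[Descent to $\Mell$]
A complex representation of a finite group has a Thom class over each single curve. For $k$ copies of the complex sign representation of $\Z/2$, an element of order four in $\SL$ acts on the Pfaffian line at $a=(\frac12,\frac12)$ by $(\pm i)^k$. So a Thom class over $\Mell$ exists exactly when $4$ divides $k$, in which case the representation is string.

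By contrast, no nontrivial element of finite order in $\SL$ fixes a nonzero vector modulo $5$. A faithful character of $\Z/5$ therefore has a Thom class over $\Mell$, although its integral class $p_1$ is nonzero.
\end{ex}

\appendix

\section{Background}

\subsection{Slices for commuting pairs}
The following extends \cite[Lemma~1.3]{BG} to pairs; compare \cite[Appendix~A]{BET}.

\begin{lem}\label{lem:slice}
Let $h\in\cC(G)$, and let $X,X'$ range over the deformations of $h$ in a sufficiently small invariant ball.
\begin{enumerate}
\item We have $ghe^Xg^{-1}=he^{X'}$ if and only if $g\in G^h$ and $\Ad_gX=X'$.
\item We have $M^{he^X}=M^h\cap M^X$, and likewise for any given equivariant bundle on $M$.
\item Every commuting pair near $h$ is conjugate, by an element near $1$, to $he^X$ with $X$ near $0$. The classes of the $he^X$ form an open subset of $B_G$.
\end{enumerate}
\end{lem}
\begin{proof}
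Embed $M$ and the bundle equivariantly in a faithful unitary representation. For small $X$, one recovers $h_i$ from $h_ie^{X_i}$ by moving each eigenvalue to the nearest eigenvalue of $h_i$, and then $X_i$ by taking a logarithm. Both operations are given by functional calculus, which proves (1) and (2).

For (3), the slice theorem for conjugation puts a nearby pair in the form $(h_1e^{X_1},h_2')$ with $X_1\in\fg^{h_1}$. By the argument just given, $h'_2$ centralizes $h_1$ and $X_1$. The slice theorem in $G^{h_1}$ then lets us assume that $h_2'=h_2e^{X_2}$ with $X_2\in\fg^h$. This element fixes $X_1$, so $X_1\in\fg^h$ and $[X_1,X_2]=0$. Openness follows by applying the same statement at $he^X$.
\end{proof}

\subsection{The Cartan model near an orbit}
Write $\cO_0$ for holomorphic germs at the origin.

\begin{lem}\label{lem:Poincare}
Let a compact Lie group $L$ act on a manifold $N$, let $x\in N$, and put $K=L_x$. Consider the germs along $\{0\}\times Lx$ of equivariant holomorphic maps $\fl_\C\to\Omega^\bullet(N)$, with differential $Q=d-\iota_Z$. The odd cohomology vanishes, and evaluation at $x$ identifies the even cohomology with $\cO_0(\fk_\C)^K$. Moreover, if $T$ is a maximal torus of $K$, then restriction is an isomorphism $\cO_0(\fk_\C)^K\simeq\cO_0(\ft_\C)^{N_K(T)}$.
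\end{lem}
\begin{proof}
The radial homotopy in a tubular neighborhood reduces us to $N=L/K$. The complex is then $(\cO_0(\fl_\C)\otimes\Lambda^\bullet(\fl/\fk)^*)^K$, and $\iota_Z$ is the Koszul differential of the subspace $\fk_\C\subset\fl_\C$. So the kernel $I$ of the surjection onto $\cO_0(\fk_\C)^K$ is acyclic for $\iota_Z$. Choose a contraction $c$ of $(I,\iota_Z)$ that raises form degree by one. Then $Qc+cQ=-1+(dc+cd)$ is invertible on $I$, because $dc+cd$ raises form degree and so is nilpotent. Hence $I$ is acyclic for $Q$.

The final restriction map is injective because every element of $\fk$ is conjugate into $\ft$. A germ invariant under a finite group is a holomorphic function of the invariant polynomials. These extend to $K$-invariant polynomials by Chevalley's theorem, which gives surjectivity.
\end{proof}

\end{document}
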